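# AN ORDERED FLOW OF PERSISTENT CURRENTS BETWEEN TWO INSULATORS IN TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spinless Coulomb fermions on a two-dimensional lattice with a smooth random potential go through three regimes as $r_s$ increases, for arbitrarily large particle numbers $N$. The persistent current is small at weak and at strong coupling. In between, it is uniform, longitudinal and equal to its disorder-free value in every sample, up to an arbitrarily small error. Its enhancement over the weak coupling current is exponential in the square root of the disorder strength. The lower edge of this window grows at most as a power of $N$.

## 1 Introduction

Two mechanisms can stop the charges of a disordered two-dimensional system, and the ratio $r_s$ of Coulomb to Fermi energy selects between them. At weak coupling the random potential traps the particles. At strong coupling they form a crystal, which is pinned. Interest in the range between these limits comes from the metallic behaviour of dilute gases [1]. Benenti, Waintal and Pichard [2] diagonalized clusters of four fermions on $6\times6$ sites and found persistent currents with three properties at intermediate $r_s$. They align with the direction enclosing the flux (see also [3]), their sign does not depend on the sample, and their mean is enhanced by up to about an order of magnitude.

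Selva and Weinmann [4] later obtained the sign and the decay of the current by expanding around the pinned crystal. Németh and Pichard [5] described the regimes of three particles, including the centre of mass motion of the Wigner molecule. Larger systems have been studied numerically [6,7], with on-site disorder giving an insulator [6]. The idea that repulsion can protect a current against impurities was put forward for continuous rings in [8], and sliding Wigner crystal rings were studied in [9]. We know of no proof that an intermediate regime with the three properties exists in two dimensions.

We give such a proof, for unbounded $N$ and with an unbounded enhancement. It requires a smooth random potential instead of the on-site disorder of [2], and an $r_s$ that grows polynomially with $N$. It uses the recently proved optimality of the triangular lattice [10].

## 2 The model

We set $\hbar=m=1$ and take the area per particle as unit. Let $\Lambda$ be the triangular lattice generated by $(a,0)$ and $(a/2,\sqrt3a/2)$, with $a^2=2/\sqrt3$. The six shortest vectors of its reciprocal lattice $\Lambda^*$ have length $G_0=4\pi/(\sqrt3a)\approx1.9\,k_F$.

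We put $N=k^2$ spinless fermions, $k=4,8,16,\dots$, on a torus of sides $L_x=ka$ and $L_y=\sqrt3ka/2$. The torus carries $kn\times kn$ sites, with $n$ even and spacings $b_x=b=a/n$, $b_y=\sqrt3b/2$. The filling factor is $n_e=1/n^2$, and $\Lambda$ fits both the torus and the sites. The Hamiltonian is

$$H=\sum_{i}\Big(\tfrac12\sum_{\nu=x,y}D_{i\nu}^\dagger D_{i\nu}+v(\mathbf r_i)\Big)+F,\qquad F=g\sum_{i<j}V(\mathbf r_i-\mathbf r_j)+\text{const}.\tag{1}$$

Here $D_\nu\psi(\mathbf r)=[e^{ib_\nu A_\nu}\psi(\mathbf r+b_\nu\hat\nu)-\psi(\mathbf r)]/b_\nu$ gives nearest neighbour hopping, and $\mathbf A=(\phi/L_x,0)$ describes an Aharonov-Bohm flux $\phi$. The interaction $V$ is the unscreened periodic (Ewald) $1/r$ potential, and $g=\sqrt\pi\,r_s$. The constant is chosen so that $F=0$ on $\Lambda$.

The random potential is

$$v(\mathbf r)=W\sum_{\mathbf m\in2a\mathbb Z\times\sqrt3a\mathbb Z}\xi_{\mathbf m}K(\mathbf r-\mathbf m).$$

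The $\xi_{\mathbf m}$ are independent on the torus, uniform in $[-\frac12,\frac12]$, and repeated periodically. The form factor $K\ge0$ is fixed. Its Fourier transform is smooth, positive for $|\mathbf q|<G_0$ and zero otherwise. The self-convolution of a radial bump of radius $G_0/2$ is such a transform.

We probe the local currents of a ground state $\Psi$, of energy $E$, with a vector field $\mathbf w$:

$$\mathcal J(\mathbf w)=\sum_{i,\nu}\mathrm{Im}\,\langle\Psi|w_\nu(\mathbf r_i)D_{i\nu}|\Psi\rangle .$$

The total longitudinal and transverse currents are $I_l=-\mathcal J(\hat x)/L_x=-\partial E/\partial\phi$ and $I_t=-\mathcal J(\hat y)/L_y$.

Below, $c$ and $C$ denote positive constants that depend only on $K$ and may change from line to line. We take $W\ge1$ and write $O^*(x)$ for a quantity bounded by $(NW)^Cx$. For a real function $\chi$ of the configuration $X=(\mathbf r_1,\dots,\mathbf r_N)$, we use the standard localization formula

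$$\langle\chi\Psi|H-E|\chi\Psi\rangle=-\tfrac12\langle[\chi,[\chi,H]]\rangle\le\sum_{i,\nu,\pm}\frac{\big\langle(\chi(X\pm b_\nu\hat\nu_i)-\chi(X))^2\big\rangle}{4b_\nu^2}.\tag{2}$$

If $\chi$ is not symmetric, $H$ acts on unsymmetrized functions, with $F$ set to zero at coinciding positions.

## 3 Analytical results

**Theorem.** *There are constants $p$ and $W_0$ with the following property. Let $W\ge W_0$, $0<\delta<1$, $0\le\phi\le\pi/k$, $B=NW/\delta$ and $n_e\le B^{-4p}$. Then every ground state obeys the following bounds.*

*(a) If $r_s\le B^{-p}$, then $|I_l|\le CNe^{-c\sqrt W}$, except for a set of samples of probability at most $C/N$.*

*(b) If $B^p\le r_s\le n_e^{-1/3}$, then for every sample and every $\mathbf w$ with $|\mathbf w|,|\nabla\mathbf w|\le1$,*

$$\Big|\mathcal J(\mathbf w)-\frac{\phi}{L_x}\int w_x\,d^2r\Big|\le\delta .$$

*In particular $|I_l+\phi/a^2|\le\delta$ and $|I_t|\le\delta$.*

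*(c) If $r_s\ge(B/n_e)^p$, then $|I_l|,|I_t|\le\delta$ for every sample.*

Part (b) describes a uniform longitudinal flow, without closed loops at the resolution set by $\delta$. Take $\phi=\pi/k$ and $\delta\ll1/k$. The current (b) then exceeds the current (a) by a factor of at least $cN^{-3/2}e^{c\sqrt W}$. For $W=N$, this factor is exponential in the linear size.

We first bound the stiffness of the classical crystal. We then treat individual samples, and finally the statistical ensemble.

### 3.1 The classical crystal

In this subsection the positions are continuous. We need the following theorem, conjectured by Cohn and Kumar [11] and proved in the preprints [10]. *Among locally finite planar configurations of density one, $\Lambda$ minimizes the energy per particle for every nonnegative completely monotone function of the squared distance.*

Apply it to a Gaussian and to the periodic extension $\tilde X$ of $X$. For all $\alpha>0$,

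$$\Delta_\alpha(X)=\frac1N\sum_i\sum_{\mathbf r\in\tilde X\setminus\{\mathbf r_i\}}e^{-\alpha|\mathbf r-\mathbf r_i|^2}-\sum_{\mu\in\Lambda\setminus\{0\}}e^{-\alpha|\mu|^2}\ \ge0.$$

Ewald's representation of $V$ gives

$$F=\frac{gN}2\int_0^\infty\Delta_\alpha\,\frac{d\alpha}{\sqrt{\pi\alpha}}\ \ge0.\tag{3}$$

Uniqueness of the minimizer and local optimality have been studied in [12,13]. We need a quantitative version with polynomial constants.

Let $d(X)$ be the Euclidean distance from $X$ to the set of translates of $\Lambda$, with any labelling of the particles. For $d<a/8$ we write the positions as $\mathbf R+\lambda+\mathbf u_\lambda$. Here $\lambda$ runs over the $N$ points of $\Lambda$ in the torus and $\sum_\lambda\mathbf u_\lambda=0$. Then $d=|u|$, and $F$ depends only on $u$.

**Lemma.** *There is a radius $\rho=cN^{-2}$ such that the Hessian of $F(u)$ is at least $cg/N$ for $|u|\le2\rho$. For all $X$,*

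$$F(X)\ge gN^{-C}\min(1,d(X)^2).\tag{4}$$

*Proof. Step 1: the Hessian.* Put $\delta_\mu\mathbf u=\mathbf u_{\lambda+\mu}-\mathbf u_\lambda$ and $Q(u)=\sum_\lambda\sum_{|\mu|=a}|\delta_\mu\mathbf u|^2$. The Hessian of $N\Delta_\alpha$ at $u=0$ is

$$\sum_\lambda\sum_{\mu\ne0}e^{-\alpha|\mu|^2}\big[4\alpha^2(\mu\cdot\delta_\mu\mathbf u)^2-2\alpha|\delta_\mu\mathbf u|^2\big].\tag{5}$$

It is nonnegative for every $\alpha$, because $u=0$ is a minimum.

Choose nearest neighbour vectors with $\mu_1+\mu_2+\mu_3=0$. For a Fourier mode $\mathbf q$, put $\sigma_j=|\sin(\mathbf q\cdot\mu_j/2)|$. Each $\sigma_j$ is at most the sum of the other two, so the two largest are within a factor of two. Any two of the $\mu_j$ span the plane. Hence $\sum_j\sigma_j^2|\mu_j\cdot\hat{\mathbf u}|^2\ge c\sum_j\sigma_j^2|\hat{\mathbf u}|^2$, and summing over modes gives

$$\sum_\lambda\sum_{|\mu|=a}(\mu\cdot\delta_\mu\mathbf u)^2\ge cQ .$$

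Splitting $\mu$ into nearest neighbour steps gives $\sum_\lambda|\delta_\mu\mathbf u|^2\le C|\mu|^2Q$. So (5) is at least $(c\alpha^2-C\alpha)e^{-\alpha a^2}Q$ for $\alpha\ge1$.

Integrate over a fixed interval of large $\alpha$ in (3). The Hessian of $F$ at $u=0$ is at least $cgQ\ge cg|u|^2/N$. The third derivative of $F$ has norm at most $CgN$ for $|u|<a/8$. This proves the first claim, and (4) for $d\le\rho$.

*Step 2: the structure factor.* For a wave vector $\mathbf q$ of the torus, define

$$S_{\mathbf q}=\Big|\frac1N\sum_je^{i\mathbf q\cdot\mathbf r_j}\Big|^2,\qquad s_{\mathbf q}=\frac{|\mathbf q|^2}{G_0^2}.$$

Poisson summation gives $\Delta_\alpha=(\pi/\alpha)f(z)$, where $z=G_0^2/4\alpha$ and

$$f(z)=\sum_{\mathbf q}S_{\mathbf q}e^{-zs_{\mathbf q}}-\sum_{\mathbf G\in\Lambda^*}e^{-zs_{\mathbf G}}.$$

Assume $\varepsilon=F/(gN)\le1$. Then $f\ge0$ on the positive axis, and (3) gives $\int_0^\infty f(z)z^{-1/2}dz\le C\varepsilon$. In particular $f\le C$ at some point of $[\frac12,1]$. Therefore $\sum S_{\mathbf q}e^{-s_{\mathbf q}}\le C$, and the analytic function $f$ is bounded by $C$ for $\mathrm{Re}\,z\ge1$.

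Choose $x\in[8,9]$ with $f(x)\le C\varepsilon$. Consider the quadrant $\mathrm{Re}\,z>1$, $\mathrm{Im}\,z>0$, which $(z-1)^2$ maps to a half plane. Seen from $x+2\pi i$, its real side has harmonic measure $\theta\ge\frac12$, with density at most $Cz^{-3}$. Subharmonicity of $\log|f|$ and Jensen's inequality on that side give

$$\log|f(x+2\pi i)|\le\theta\log(C\varepsilon)+(1-\theta)\log C .$$

Thus $|f(x+2\pi i)|\le C\varepsilon^{1/2}$. All the $s_{\mathbf G}$ are integers, so

$$2\sum_{\mathbf q}S_{\mathbf q}e^{-xs_{\mathbf q}}\sin^2\pi s_{\mathbf q}=f(x)-\mathrm{Re}\,f(x+2\pi i)\le C\varepsilon^{1/2}.\tag{6}$$

*Step 3: the Bragg peaks.* On our torus $s_{\mathbf q}=(3l_1^2+4l_2^2)/4N$, with integers $l_1,l_2$. If $s_{\mathbf q}$ is not an integer, then $|\sin\pi s_{\mathbf q}|\ge1/2N$. By (6), the noninteger values $s_{\mathbf q}<2$ carry a total weight $\sum S_{\mathbf q}\le CN^2\varepsilon^{1/2}$.

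The equation $s_{\mathbf q}=1$ forces $l_1=2l$ and $3l^2+l_2^2=k^2$. If $l$ and $l_2$ have opposite parities, the left side is odd. If both are odd, it equals $4$ modulo $8$. Since $k$ is a power of two, repeated division by $4$ leaves only $(l,l_2)=(0,\pm k)$ and $(\pm k/2,\pm k/2)$. These are the six shortest vectors of $\Lambda^*$.

For $z\ge1$, the inequality $f(z)\ge0$ now gives

$$6e^{-z}\le CN^2\varepsilon^{1/2}+e^{-z}\sum_{|\mathbf G|=G_0}S_{\mathbf G}+Ce^{-2z}.$$

Suppose $\varepsilon\le N^{-C}$, and take $e^{-z}=N\varepsilon^{1/4}$ (or $z\to\infty$ if $\varepsilon=0$). Since $S_{\mathbf G}\le1$, each of the six vectors has $1-S_{\mathbf G}\le CN\varepsilon^{1/4}$.

Take two of them that generate $\Lambda^*$. Choose $\mathbf R$ so that, for both, $e^{i\mathbf G\cdot\mathbf R}$ is the phase of $\sum_je^{i\mathbf G\cdot\mathbf r_j}$. Then $\sum_j[1-\cos\mathbf G\cdot(\mathbf r_j-\mathbf R)]\le N(1-S_{\mathbf G})$, and hence

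$$\sum_j\mathrm{dist}(\mathbf r_j,\mathbf R+\Lambda)^2\le CN^2\varepsilon^{1/4}.$$

If two particles were closer than $1/N$, we would have $N\Delta_\alpha\ge1$ for $N\le\alpha\le2N$, and so $\varepsilon\ge c/N$. For $\varepsilon\le N^{-C}$ the particles are therefore near distinct points of $\mathbf R+\Lambda$, and $d^2\le CN^2\varepsilon^{1/4}$. It follows that $d\ge\rho$ requires $\varepsilon\ge N^{-C}$. This completes (4). ∎

### 3.2 A single sample at intermediate $r_s$

The next statement holds for any smooth potential.

**Proposition.** *Let $|v|,|\nabla v|\le CW$ and $0\le\phi\le2\pi$. Let $(NW)^p\le r_s\le n_e^{-1/3}$, with $p$ large enough. Then*

$$E=h_0+\mathcal E_v(\phi)+O^*(g^{-1/4}),\tag{7}$$

*where $h_0$ depends neither on $v$ nor on $\phi$, and $\mathcal E_v(\phi)$ is the lowest eigenvalue, on $\Lambda$-periodic functions, of*

$$H_{\rm cm}=\frac{(\mathbf P+N\mathbf A)^2}{2N}+v_{\rm cm}(\mathbf R),\qquad\mathbf P=-i\nabla_{\mathbf R},\qquad v_{\rm cm}(\mathbf R)=\sum_\lambda v(\mathbf R+\lambda).$$

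*Proof. Step 1: the continuum near the crystal.* An antisymmetric function supported in $d<\rho$ is the same thing as a function $\Phi(\mathbf R,u)$, $|u|<\rho$, with

$$\Phi(\mathbf R+\mu,u)=\mathrm{sgn}(\mu)\,\Phi(\mathbf R,\tau_\mu u),\qquad\mu\in\Lambda.$$

Here $(\tau_\mu u)_\lambda=\mathbf u_{\lambda-\mu}$, and $\mathrm{sgn}(\mu)$ is the sign of this permutation. The two generators of $\Lambda$ give $k$ cycles of length $k$ and $k/2$ cycles of length $2k$. Both numbers of cycles are even, so $\mathrm{sgn}(\mu)=1$.

In these coordinates the continuum Hamiltonian is

$$H_{\rm cm}+h+O(W\sqrt N|u|),\qquad h=-\tfrac12\nabla_u^2+F(u),$$

with Dirichlet conditions on $|u|=\rho$. The ground state $\Phi_0(u)$ of $h$ is positive and unique, hence invariant under every $\tau_\mu$. A trial function of radius $g^{-1/4}$ shows that its energy $h_0$ is $O^*(g^{1/2})$.

We use a result of Brascamp and Lieb (Theorems 4.1 and 6.1 of [14]). If a potential has Hessian at least $\omega^2$ on a convex domain, the Dirichlet operator $-\frac12\nabla^2+\text{potential}$ has a gap of at least $\omega$. By the Lemma, $h$ has a gap $\omega\ge c\sqrt{g/N}\gg NW$.

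The projection on $\Phi_0$ commutes with $H_{\rm cm}+h$. In its range, $\Phi=\eta(\mathbf R)\Phi_0(u)$ with $\eta$ periodic under $\Lambda$. On its complement the energy is at least $h_0+\omega-CNW$. Hence

$$\inf(H_{\rm cm}+h)=h_0+\mathcal E_v(\phi).$$

A state of energy $O^*(g^{1/2})$ has $\langle|u|^2\rangle\le CN\langle F\rangle/g=O^*(g^{-1/2})$. In such a state the term $O(W\sqrt N|u|)$ contributes $O^*(g^{-1/4})$.

*Step 2: lattice and continuum.* Absorb $\mathbf A$ into twisted boundary conditions. The $D_j$, $j=1,\dots,2N$, are then plain difference quotients. Regard a lattice function $\psi$ as constant on the cell centred at each site.

Let $\mathcal I\psi$ be its convolution with the normalized indicator of a cell, which is its multilinear interpolation. Let $\Pi\Phi$ denote the cell averages of a continuum function $\Phi$. Both maps preserve antisymmetry and enlarge supports by at most $C\sqrt Nb$. They satisfy

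$$\partial_j\mathcal I\psi=M_jD_j\psi,\qquad D_j\Pi\Phi=\Pi M_j'\partial_j\Phi,$$

where $M_j$ and $M_j'$ are averages of translations by at most $b$ in each coordinate. Neither map, therefore, increases the kinetic energy. Also,

$$\|\mathcal I\psi-\psi\|\le b\sum_j\|D_j\psi\|,\qquad\|\Pi\Phi-\Phi\|\le b\sum_j\|\partial_j\Phi\|.$$

We apply these maps to states of kinetic energy $O^*(g^{1/2})$ that stay within $d<2\rho$, where $F$ and $\nabla F$ are $O^*(g)$. Norms then change by $O^*(bg^{1/4})$ and potential energies by $O^*(bg^{5/4})$. Moving $M_j$ onto the other factor of the scalar product shows that $\mathcal I$ changes $\mathcal J(\mathbf w)$ by $O^*(bg^{1/2})$. Since $r_s\le n_e^{-1/3}$ gives $b\le Cg^{-3/2}$, all these errors are $O^*(g^{-1/4})$.

Applying $\Pi$ to the ground state of $H_{\rm cm}+h$ proves the upper bound in (7).

*Step 3: confinement of the ground state.* By this upper bound, the kinetic energy and $\langle F\rangle$ are $O^*(g^{1/2})$ in $\Psi$. By (4), the probability of $d\ge\rho/8$ is $O^*(g^{-1/2})$.

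Let $\chi$ equal $1$ for $d\le\rho/4$ and $0$ for $d\ge\rho/2$, and be linear in $d$ in between. The right side of (2) is $O^*(g^{-1/2})$, both for $\chi$ and for $1-\chi$. On the support of $1-\chi$ we have $F+\sum_iv(\mathbf r_i)-E\ge gN^{-C}$. Hence $(1-\chi)\Psi$ has squared norm $O^*(g^{-3/2})$ and kinetic energy $O^*(g^{-1/2})$. Removing this part changes $\mathcal J(\mathbf w)$ by $O^*(g^{-1/4})$.

Let $\Phi$ be $\mathcal I\chi\Psi$, normalized. It is supported in $d<\rho$, its energy is at most $E+O^*(g^{-1/4})$, and it carries the currents of $\Psi$ up to $O^*(g^{-1/4})$. Step 1 now gives the lower bound in (7). It also gives

$$\langle\Phi|H_{\rm cm}+h-h_0-\mathcal E_v|\Phi\rangle=O^*(g^{-1/4}).\tag{8}$$

∎

The function $\mathcal E_v(\phi)$ has period $4\pi/k$, since $N\mathbf A\in\Lambda^*$ at that flux. The diamagnetic inequality gives $\mathcal E_v(\phi)\ge\mathcal E_v(0)$ for every $v$. Up to the error in (7), this is a two-dimensional counterpart of Leggett's sign rule for rings [15].

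*Proof of (b).* The potential $v_{\rm cm}$ contains only the Fourier components of $v$ that lie on $\Lambda^*$. For our form factor these vanish, except at $\mathbf G=0$. Thus $v_{\rm cm}$ is constant in every sample.

Next, $|N\mathbf A|\le\pi/a=\sqrt3G_0/4$. In the range of the projection on $\Phi_0$, the eigenvalues of $\mathbf P$ lie in $\Lambda^*$, so

$$\mathbf P^2+2N\mathbf A\cdot\mathbf P\ge(1-\sqrt3/2)\,\mathbf P^2 .$$

On the complement we use $(\mathbf P^2+2N\mathbf A\cdot\mathbf P)/2N\ge\mathbf P^2/4N-N\mathbf A^2$, and absorb $N\mathbf A^2$ in half of the gap. Together,

$$H_{\rm cm}+h-h_0-\mathcal E_v\ \ge\ \tfrac12(h-h_0)+c\,\mathbf P^2/N .$$

By (8), $\|\mathbf P\Phi\|^2$ and $\langle h-h_0\rangle$ are $O^*(g^{-1/4})$. So $\Phi$ is within $O^*(g^{-1/8})$ of a constant multiple of $\Phi_0(u)$.

The velocity of particle $i$ is $\mathbf A+\mathbf P/N-i(\nabla_u)_i$. We evaluate the three contributions to $\mathcal J(\mathbf w)$.

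- In the state $\Phi_0(u)$ the variable $\mathbf R$ is uniform, so each particle is uniform on the torus. The first contribution is $\mathbf A\cdot\int\mathbf w\,d^2r+O^*(g^{-1/8})$.
- The second is at most $\|\mathbf P\Phi\|$.
- For the third, write $\Phi=\Phi_0Y$. Then $\mathrm{Im}(\bar\Phi\nabla_u\Phi)=\Phi_0^2\,\mathrm{Im}(\bar Y\nabla_uY)$, and the contribution is at most $\sqrt N\|\Phi_0\nabla_uY\|=(2N\langle h-h_0\rangle)^{1/2}$.

The total error is $O^*(g^{-1/8})$, which is below $\delta$ for $r_s\ge B^p$ and $p$ large. Taking $\mathbf w=\hat x$ and $\mathbf w=\hat y$, with $N/L_x^2=1/a^2$, gives the total currents. ∎

### 3.3 A single sample at large $r_s$

*Proof of (c).* A configuration of sites that is not a translate of $\Lambda$ has $d\ge cb$. By (4), it has $F\ge gN^{-C}n_e$.

Using the configuration $\Lambda$ as a trial state gives $\langle F\rangle\le CN(n^2+W)$. The probability $\mathcal P$ of not finding a translate of $\Lambda$ is therefore at most $(NW/n_e)^C/g$.

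A single hop never connects two translates of $\Lambda$. By the Cauchy-Schwarz inequality, the expectation of each one-particle shift is at most $2\sqrt{\mathcal P}$ in modulus. Hence $|I_l|,|I_t|\le CN\sqrt{\mathcal P}/b$, which is below $\delta$ for $r_s\ge(B/n_e)^p$. ∎

### 3.4 The ensemble at small $r_s$

*Proof of (a).* Put $\Theta(\mathbf r)=\sum_{\mathbf m}K(\mathbf r-\mathbf m)$ and $v_0=-W\Theta(0)/2$. The Fourier coefficients of $\Theta$ are nonnegative, and the one at $(\pi/a,0)$ is positive. Also $v\ge-W\Theta/2$. There is thus a constant $\gamma>0$ such that, in every sample,

$$v\ge v_0+3\gamma W\quad\text{on the strip }\ \mathcal C=\{a/2\le x\le3a/2\}.$$

Call a scatterer deep if all the $\xi$ within a distance $\ell$ of it are below $-\frac12+\gamma'$. For suitable constants $\ell$ and $\gamma'$, we have $v\le v_0+\gamma W$ on a small square of fixed size around each deep scatterer.

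The number of deep scatterers has mean at least $cN$ and variance at most $CN$. It therefore exceeds $cN/2$ with probability at least $1-C/N$. In that event, a bounded number of Dirichlet orbitals in each square provides $N$ trial orbitals. The one-particle levels $e_1\le e_2\le\cdots$ then satisfy

$$e_N\le v_0+\gamma W+C .$$

Let $T$ be the one-particle kinetic energy. The $N$ lowest orbitals obey $\|\varphi\|_\infty\le C\|(T+1)\varphi\|\le CW$ in continuum normalization, as one sees by summing their Fourier series. The pair density of their Slater determinant is at most the product of the densities. That state therefore has $\langle F\rangle=O^*(g)$, which is below $1$ for $r_s\le B^{-p}$. Hence $E\le e_1+\dots+e_N+1$.

Now consider functions that are antisymmetric in particles $2,\dots,N$ and supported on $\mathbf r_1\in\mathcal C$. Since $F\ge0$, for $W\ge W_0$ they satisfy

$$H-E\ge v(\mathbf r_1)-e_N-1\ge\gamma W .$$

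Following Agmon's method, use (2) with $\chi=\exp[\kappa\,\mathrm{dist}(\mathbf r_1,\mathcal C^c)]-1$ and $\kappa b\le1$. This gives

$$\gamma W\langle\chi^2\rangle\le C\kappa^2(\langle\chi^2\rangle+1).$$

For $\kappa=c\sqrt W$ with $c$ small, we obtain $\langle\chi^2\rangle\le1$. The probability that a given particle lies in the central half of $\mathcal C$ is thus at most $Ce^{-c\sqrt W}$.

In an eigenstate the same current crosses every line $x=\text{const}$. Average over the lines in the central half of $\mathcal C$, and use $\|D_{1x}\Psi\|^2\le CW$ with the Cauchy-Schwarz inequality. The result is $|I_l|\le CN\sqrt We^{-c\sqrt W}$. Decreasing $c$ gives (a). ∎

## 4 Conclusions

For Coulomb fermions in a smooth random potential, an intermediate regime with the three properties observed in [2] exists for arbitrarily large $N$. The flow is ordered, its magnitude as well as its sign is independent of the sample, and its enhancement has no upper limit as the disorder grows. The motion is collective, as suggested in [2]. The particles form a crystal that slides over the random potential, until the host lattice pins it at larger $r_s$. The response is diamagnetic for our sizes because all translations of the crystal are even permutations. We probe it at a flux of order $1/\sqrt N$ because its period is $4\pi/\sqrt N$.

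The result has definite limits. The bounds $B^p$ and $n_e^{-1/3}$ are sufficient conditions, not sharp thresholds. The torus must fit the crystal. On-site disorder is not covered, and for smooth potentials with Fourier components on $\Lambda^*\setminus\{0\}$ we obtain only Eq. (7) and the sign rule. Finally, the lower edge of our window increases with $N$, so we have not established a metallic phase at fixed $r_s$ in the thermodynamic limit. Collective pinning arguments [16] suggest that the sliding stops beyond a size that grows with $r_s$.

## References

1. S. V. Kravchenko *et al.*, Phys. Rev. B **50**, 8039 (1994).
2. G. Benenti, X. Waintal and J.-L. Pichard, cond-mat/9905028; Phys. Rev. Lett. **83**, 1826 (1999).
3. R. Berkovits and Y. Avishai, Phys. Rev. B **57**, R15076 (1998).
4. F. Selva and D. Weinmann, Eur. Phys. J. B **18**, 137 (2000).
5. Z. Á. Németh and J.-L. Pichard, cond-mat/0509771.
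6. G. Fleury and X. Waintal, arXiv:0709.2244 and arXiv:0807.3433.
7. S. Das Sarma, arXiv:2611.01899.
8. A. Müller-Groeling, H. A. Weidenmüller and C. H. Lewenkopf, Europhys. Lett. **22**, 193 (1993).
9. I. V. Krive, P. Sandström, R. I. Shekhter, S. M. Girvin and M. Jonson, Phys. Rev. B **52**, 16451 (1995).
10. OpenAI, *Universal optimality of the triangular lattice* and *An atomic certificate for triangular-lattice universal optimality*, preprints (September 2026), github.com/openai/math.
11. H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).
12. M. Faulhuber and P. Petersen, arXiv:2611.06278; for the logarithmic interaction on tori, *Rigidity of the Abrikosov lattice*, arXiv:2612.10083.
13. T. Leblé, *The hexagonal lattice is universally locally optimal*, preprint (2025).
14. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
15. A. J. Leggett, in *Granular Nanoelectronics* (Plenum, New York, 1991), p. 297.
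16. A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970); H. Fukuyama and P. A. Lee, Phys. Rev. B **18**, 6245 (1978).
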